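\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[block]
  {\centering\normalfont\large\scshape}{\S\thesection.}{0.55em}{}
\titleformat{\subsection}[block]
  {\normalfont\bfseries}{\thesubsection.}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Layers}[2]{\binom{[#1]}{#2}}
\let\le\leqslant
\let\ge\geqslant

\title{A Short Proof of the Criterion for\\ Non-Uniform Baranyai Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

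\maketitle

\begin{abstract}
Let $L$ be a finite set of positive integers with largest element $k\ge2$, and
let $\Layers{n}{L}$ be the hypergraph of all subsets of $[n]$ whose size lies
in $L$. Gao and Li proved that, for $k-1\in L$ and $q\ge2k^2$, a gcd-peeling
algorithm decides whether $\Layers{qk-1}{L}$ is $1$-factorable. We give a short
proof of their theorem. An exchange argument turns $1$-factorability into a
question about residues modulo $k$, and each pass of the algorithm replaces
this question by an equivalent smaller one. The proof works for all
$q\ge k+2$. It also gives the classification conjectured by He, Huang, and Ma
for all $n\ge k^2+2k-1$, a bound that is sharp up to an additive term $O(k)$.
\end{abstract}

{\footnotesize\noindent
\textit{2020 Mathematics Subject Classification.} Primary 05C65; Secondary 05C70.\\
\textit{Key words and phrases.} Baranyai's theorem, $1$-factorization, gcd
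peeling, exchange argument.\par}

\section{Introduction}

A \emph{$1$-factor} of a hypergraph is a set of edges that partitions the
vertex set. The hypergraph is \emph{$1$-factorable} if its edge set splits into
$1$-factors. Baranyai \cite{Baranyai} proved that the complete $k$-uniform
hypergraph on $[n]=\{1,\dots,n\}$ is $1$-factorable exactly when $k\mid n$.

Now allow several edge sizes. For a finite set $L$ of positive integers with
$k:=\max L\ge2$, write
\[
  \Layers{n}{L}:=\{e\subseteq[n]:|e|\in L\}.
\]
The case $L=[k]$ was studied by Berge and Johnson \cite{BergeJohnson} and solved
by Brouwer and Tijdeman \cite{BrouwerTijdeman}, who treated several other sets
$L$ as well. For general $L$ and large $n$, He, Huang, and Ma
\cite[Theorems~4.1--4.3]{HeHuangMa} settled every case except that in which
$n\equiv-1\pmod k$ and $k-1\in L$. They predicted that here, too, the answer
eventually depends on $L$ alone.

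\begin{conjecture}[He--Huang--Ma {\cite[Conjecture~4.4]{HeHuangMa}}]
\label{conj:hhm}
For each $L$, the large $n$ for which $\Layers{n}{L}$ is $1$-factorable are
either precisely those with $n\equiv0\pmod k$, or precisely those with
$n\equiv0$ or $-1\pmod k$.
\end{conjecture}

Gao and Li \cite{GaoLi} confirmed this by means of the following procedure. We
omit two bookkeeping sets from their definition, which do not affect the output.

\begin{definition}[The gcd-peeling algorithm \cite{GaoLi}]
\label{def:peeling}
The input is a set $M\subseteq[k-2]$. The state is a pair $(R,m)$, initially
$(M,k)$. If $R$ is empty, the algorithm \emph{accepts}. Otherwise, with
$h:=\max R$ and $d:=\gcd(m,h)$, it acts as follows:
\begin{enumerate}
  \item if $d=1$, it \emph{accepts};
  \item if $d>1$ and $h-1\notin R$, it \emph{rejects};
  \item if $d>1$ and $h-1\in R$, it continues from the state
        $(R\setminus\{h,h-1\},\,d)$.
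\end{enumerate}
\end{definition}

The main theorem of \cite{GaoLi} is the following statement for $q\ge2k^2$.
We give a short proof, valid in a larger range.

\begin{theorem}
\label{thm:main}
Let $L$ be a finite set of positive integers with $k=\max L\ge2$ and
$k-1\in L$, and let $q\ge k+2$ be an integer. Then $\Layers{qk-1}{L}$ is
$1$-factorable if and only if the gcd-peeling algorithm accepts
$M=L\setminus\{k-1,k\}$.
\end{theorem}

The other cases take only a few more lines, so we obtain the whole
classification without using the asymptotic results of \cite{HeHuangMa}.

\begin{corollary}
\label{cor:classification}
Let $k=\max L\ge2$ and $n\ge k^2+2k-1$. Then $\Layers{n}{L}$ is $1$-factorable
if and only if one of the following holds:
\begin{enumerate}
  \item[(i)] $n\equiv0\pmod k$;
  \item[(ii)] $n\equiv-1\pmod k$, $k-1\in L$, and the algorithm accepts
        $L\setminus\{k-1,k\}$.
\end{enumerate}
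In particular, Conjecture~\ref{conj:hhm} is true.
\end{corollary}

The example $L=[k]$, for which the algorithm accepts, shows that little room is
left in these bounds. For $q\ge3$, the hypergraph $\Layers{qk-1}{[k]}$ is
$1$-factorable only if $q\ge\lceil k/2\rceil-1$, and $\Layers{qk}{[k]}$ only if
$q\ge k-2$; see \cite{BrouwerTijdeman} or \cite[Theorem~1.2]{HeHuangMa}. So the
bound in Theorem~\ref{thm:main} has the right order, and the bound in
Corollary~\ref{cor:classification} cannot be lowered to $k^2-3k$ when $k\ge6$.

Gao and Li run the algorithm to its end and then argue separately for the two
outputs. On acceptance they solve an integer system explicitly, using four
kinds of partition types and checking that no level is overdrawn. On rejection
they derive an inequality involving all the levels. We instead attach a
congruence problem to every state $(R,m)$. The problem for $(L,k)$ is
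equivalent to $1$-factorability (Lemma~\ref{lem:exchange}), and one pass of the
algorithm either decides the current problem or replaces it by an equivalent
one (Lemma~\ref{lem:peel}). This proves both directions together. No types are
constructed, nothing is remembered about levels already peeled, and all the
estimates come from one geometric series.

These two equivalences are our contribution; several of their ingredients are
older. The algorithm is due to Gao and Li, and pairing the levels $h$ and $h-1$
goes back to Brouwer and Tijdeman. Zero-sum subsequences and the correction of
residues by B\'ezout's identity both appear in \cite{GaoLi}, and
Lemma~\ref{lem:peel}(2) is the simplest instance of the counting obstruction
used there. Working modulo the size of a plentiful item is in the spirit of
Gomory's group relaxation \cite{Gomory}. Our only outside input is the
classical Theorem~\ref{thm:realization}, which \cite{GaoLi} also quotes without
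proof.

Section~\ref{sec:prelim} states that theorem, proves the estimate, and defines
the congruence problem. Section~\ref{sec:proof} contains the two lemmas and
deduces the results above.

\section{Preliminaries}\label{sec:prelim}

From now on, $k=\max L\ge2$ and $n\ge k^2+2k-1$. An \emph{$i$-edge} is an
$i$-element subset of $[n]$.

\subsection{Weights}

The \emph{weight} of a family $F$ of edges is $w(F):=\sum_{e\in F}|e|$. Every
$1$-factor has weight $n$. Baranyai's method shows that, for our hypergraphs,
nothing but the weight matters.

\begin{theorem}[Realization; see {\cite[Theorem~2.2]{HeHuangMa}}]
\label{thm:realization}
If the edges of $\Layers{n}{L}$ can be partitioned into families of weight $n$,
then $\Layers{n}{L}$ is $1$-factorable.
\end{theorem}

In \cite{HeHuangMa} the hypothesis reads as follows: there are nonnegative
integers $x_\lambda$, indexed by the vectors $\lambda\in\Z_{\ge0}^L$ with
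$\sum_\ell\ell\lambda_\ell=n$, such that
$\sum_\lambda x_\lambda\lambda_\ell=\binom n\ell$ for all $\ell\in L$. A
partition as above supplies them: let $x_\lambda$ count the families that have
exactly $\lambda_\ell$ edges of size $\ell$ for every $\ell$.

\subsection{Counting identities and an estimate}

As in \cite{GaoLi}, put $H_i:=\binom ni$ and $D_i:=\binom{n-1}{i-1}$, so that
$D_h+D_{h-1}=H_{h-1}$ for $h\ge2$. For $R\subseteq[k]$ put
\[
  N(R):=\sum_{i\in R}D_i.
\]
This is the degree of every vertex of $\Layers{n}{R}$. Hence $\Layers{n}{R}$ has
total weight $nN(R)$, and a partition of it into $1$-factors has $N(R)$ parts.

\begin{lemma}
\label{lem:estimate}
Let $\varnothing\ne R\subseteq[k]$ and $h=\max R$. Then
\begin{enumerate}
  \item $kN(R)<H_h$;
  \item $H_0+\dots+H_{h-2}<\frac12H_{h-1}\le D_h$, provided $h\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le k$ we have $H_i/H_{i-1}=(n+1)/i-1\ge k+1$, that is,
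$kH_{i-1}\le H_i-H_{i-1}$. Telescoping gives
\[
  k(H_0+\dots+H_{j-1})<H_j\qquad(1\le j\le k).
\]
For (1), take $j=h$ and use $D_i\le H_{i-1}$. For (2), take $j=h-1$ and use
$k\ge2$ and $D_h/H_{h-1}=(n-h+1)/n\ge\frac12$.
\end{proof}

\subsection{The congruence problem}

\begin{definition}
\label{def:feasible}
Let $R\subseteq[k]$ and let $m$ be a positive divisor of $k$. The pair $(R,m)$
is \emph{feasible} if edges of $\Layers{n}{R}$ can be placed in $N(R)$ bins,
each edge in at most one bin, so that every bin has weight congruent to $n$
modulo $m$.
\end{definition}

Edges in the same bin may intersect, edges may be left unused, and bins may be
empty. In particular, $(R,m)$ is feasible whenever $R=\varnothing$ or
$m\mid n$.

\section{Proof of the classification}\label{sec:proof}

\subsection{Factorability is equivalent to feasibility}

\begin{lemma}
\label{lem:exchange}
The hypergraph $\Layers{n}{L}$ is $1$-factorable if and only if $(L,k)$ is
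feasible.
\end{lemma}

\begin{proof}
If $\Layers{n}{L}$ is $1$-factorable, use its $N(L)$ factors as bins.

Conversely, take bins witnessing feasibility and put all unused edges into the
last one. The total weight is now $nN(L)$, so the last bin, like the others,
still has weight $n$ modulo $k$. Among all distributions of \emph{all} the edges
into $N(L)$ bins of weight $n$ modulo $k$, choose one that minimizes
$\sum_F|w(F)-n|$, where $F$ runs over the bins. By
Theorem~\ref{thm:realization}, it suffices to show that the minimum is zero.

Suppose it is not. The average weight is $n$, so there are bins $X$ and $Y$ with
$w(X)\ge n+k$ and $w(Y)\le n-k$. We may assume that $X$ contains a $k$-edge.
Indeed, suppose it contains none. Since $w(X)>k^2$, we can list $k$ edges of
$X$. Two of the $k+1$ partial sums of their sizes agree modulo $k$, so some of
these edges have total size $tk$ with $1\le t\le k$. By
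Lemma~\ref{lem:estimate}(1), some bin contains more than $k$ edges of size $k$.
Exchange $t$ of them for the edges just found. This changes no weight and brings
a $k$-edge into $X$.

Now move a $k$-edge from $X$ to $Y$. The residues are preserved and the sum
drops by $2k$, a contradiction.
\end{proof}

\subsection{Peeling preserves feasibility}

The three cases below are those of Definition~\ref{def:peeling}.

\begin{lemma}
\label{lem:peel}
Suppose that $n\equiv-1\pmod k$. Let $\varnothing\ne R\subseteq[k]$ and
$m\mid k$, and put $h=\max R$ and $d=\gcd(m,h)$.
\begin{enumerate}
  \item If $d=1$, then $(R,m)$ is feasible.
  \item If $d>1$ and $h-1\notin R$, then $(R,m)$ is not feasible.
  \item If $d>1$ and $h-1\in R$, then $(R,m)$ is feasible if and only if
        $(R\setminus\{h,h-1\},d)$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $(R,m)$ is feasible if and only if $(R,d)$ is. One direction
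is clear, as $d\mid m$. For the other, take bins for $(R,d)$ and remove all
$h$-edges from them, which changes no weight modulo $d$. Every multiple of $d$
is congruent modulo $m$ to $zh$ for some $0\le z<m$. So each bin can be brought
to weight $n$ modulo $m$ by adding fewer than $m\le k$ edges of size $h$. By
Lemma~\ref{lem:estimate}(1), there are enough $h$-edges to do this for all the
bins. It therefore suffices to consider $(R,d)$.

\smallskip
(1) The pair $(R,1)$ is feasible, with all bins empty.

\smallskip
(2) Here $d$ divides $h$ but not $n$, so $h\ge2$ and every bin needs an edge of
size other than $h$. Such an edge has size at most $h-2$. By
Lemma~\ref{lem:estimate}(2), there are fewer than $D_h\le N(R)$ of them.

\smallskip
(3) Put $R'=R\setminus\{h,h-1\}$. Then $N(R)=N(R')+H_{h-1}$, so the extra bins
are exactly as numerous as the $(h-1)$-edges. Given bins for $(R',d)$, put each
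$(h-1)$-edge in a new bin of its own. As $h-1\equiv-1\equiv n\pmod d$, this
gives bins for $(R,d)$. Conversely, given bins for $(R,d)$, discard those that
contain an $(h-1)$-edge and remove the $h$-edges from the rest. At least
$N(R')$ bins remain, they use only sizes in $R'$, and their weights modulo $d$
are unchanged.
\end{proof}

\subsection{Proofs of the theorem and the corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $n=qk-1\ge k^2+2k-1$. By Lemma~\ref{lem:exchange}, $\Layers{n}{L}$ is
$1$-factorable if and only if $(L,k)$ is feasible. By Lemma~\ref{lem:peel}(3)
with $h=d=k$, this holds if and only if the initial state $(M,k)$ is feasible.
The algorithm stops, since $R$ shrinks at each pass, and by
Lemma~\ref{lem:peel}(3) its states are all feasible or all infeasible. If it
accepts, the last state is feasible, because $R=\varnothing$ or by
Lemma~\ref{lem:peel}(1). If it rejects, the last state is infeasible by
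Lemma~\ref{lem:peel}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
If $k\mid n$, then $(L,k)$ is feasible and Lemma~\ref{lem:exchange} applies.
Suppose that $k\nmid n$, and let $s$ be the number of edges of size at most
$k-2$. Lemma~\ref{lem:estimate}(2) gives $s<\frac12H_{k-1}\le D_k$.

If $k-1\notin L$, every $1$-factor contains one of these $s$ edges, and
$s<N(L)$. If $k-1\in L$ and $n\not\equiv-1\pmod k$, every $1$-factor contains
one of these $s$ edges or two $(k-1)$-edges, and
\[
  s+\tfrac12H_{k-1}<H_{k-1}=D_k+D_{k-1}\le N(L).
\]
In neither case are there $N(L)$ edge-disjoint $1$-factors. The remaining case
is Theorem~\ref{thm:main}.
\end{proof}

\end{document}
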